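\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,times,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\d{\,\mathrm d}
\def\<{\langle}
\def\>{\rangle}
\def\cV{\mathcal V}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cB{\mathcal B}
\def\cA{\mathcal A}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Generalized time-fractional (stochastic) evolution equations with locally monotone coefficients and multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

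\begin{abstract}
Existence and uniqueness are proved for equations of type
\[
\partial_t^{*k}(X-x_0)+A(t,X)=\partial_t^{*k_2}\int_0^tB(s,X)\d W(s)
\]
on a Gelfand triple $V\subseteq H\subseteq V^*$, where $\partial_t^{*k}u=\frac{d}{dt}(k*u)$, with initial values in $H$ and $H$-valued multiplicative noise. For weakly monotone $A$ the result holds under a condition on $(k,k_2)$ which is necessary and sufficient for an It\^o-type energy inequality, and which is always satisfied if $k_2=k$. Locally monotone $A$ are treated for all Sonine kernels in the deterministic case, and for a class of sectorial kernels in the stochastic case. For Caputo derivatives of orders $\beta$ and $\gamma$, both results hold if and only if $\gamma<(1+\beta)/2$. Applications include time-fractional porous medium and $p$-Laplace equations with multiplicative noise, and uniqueness and continuity of energy solutions to the time-fractional (stochastic) Navier--Stokes equations in dimension two.
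\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq:main}
\partial_t^{*k}(X-x_0)+A(t,X(t))=f(t)+\partial_t^{*k_2}\int_0^tB(s,X(s))\d W(s),\quad 0<t<T,
\end{equation}
on a Gelfand triple $V\subseteq H\subseteq V^*$. Here $W$ is a cylindrical Wiener process and $\partial_t^{*k}u=\frac d{dt}(k*u)$ with a nonnegative, non-increasing kernel $k$. The choice $k(t)=t^{-\beta}/\Gamma(1-\beta)$ gives the Caputo derivative of order $\beta\in(0,1)$.

Liu, R\"ockner and da Silva \cite[Theorems 2.2 and 2.3]{LRS21} solved \eqref{eq:main} for coercive $A$ which are weakly monotone with a constant $C_1<k(0+)/2$. They require that $x_0\in V$, that $B$ does not depend on $X$, and that the stochastic convolution takes values in $V$. Multiplicative noise had already been set aside for future work in \cite{LRS18}. For the ordinary time derivative none of these restrictions is needed \cite{KR81}, and local monotonicity suffices \cite{LR10,RSZ24}. We obtain the time-fractional counterparts of these results.
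\begin{enumerate}[label=(\alph*)]
\item For weakly monotone coefficients we allow $x_0\in H$, the optimal range $C_1<k(0+)$, and multiplicative noise, including gradient noise of arbitrary size (Theorem \ref{thm:mon}). The pair $(k,k_2)$ has to be \emph{admissible}, which is exactly what an It\^o-type energy inequality requires (Theorem \ref{thm:diss}). Every pair $(k,k)$ is admissible.
\item For locally monotone $A$, with the same critical growth as in \cite{RSZ24}, there is a unique solution, and it is continuous in $H$ (Theorem \ref{thm:loc}). The deterministic part covers all Sonine kernels.
\item For Caputo derivatives of order $\beta$ on the left and $\gamma$ on the right, both theorems hold precisely when $\gamma<(1+\beta)/2$ (Theorem \ref{thm:sharp}).
\end{enumerate}

We now describe the method. It\^o's formula is not available. Instead, we project an adapted test process onto stochastic integrals, which reduces the energy inequality to a scalar deterministic one with the same constant. As a result, equation \eqref{eq:main} with $\partial_t^{*k}$ replaced by its Yosida approximation is a monotone equation on a space of adapted processes, noise term included.

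For locally monotone $A$ the obstacle is Gronwall's lemma. If $\tilde k*k=1$, the squared distance $w$ of two solutions satisfies $w\le\tilde k*(\rho w)$, and the energy estimate only shows that $\tilde k*\rho$ is bounded. This does not force $w=0$: in the Caputo case take $w(t)=t$ and $\rho(t)=t^{-\beta}/\Gamma(2-\beta)$. We prove by a potential-theoretic argument that solutions are continuous in $H$, and deduce that $\rho$ lies in the Kato class of $\tilde k$, where Gronwall's lemma holds.

Let us relate this to the literature. Linear equations on Gelfand triples with $x_0\in H$ were solved by Zacher \cite{Za09}. Deterministic equations with accretive operators or subdifferentials are treated in \cite{Gr85,Ak19,Na26}. Linear and semilinear time-fractional SPDEs with multiplicative noise are studied in \cite{CKK15,KKL19}. In \cite{KKL19} the noise costs $(2\gamma-1)_+/\beta$ spatial derivatives for $\gamma\neq1/2$, so the exponent $(1+\beta)/2$ is already visible there. The endpoint is allowed in that linear theory, whereas we show that it fails for monotone operators. We know of no earlier result on degenerate quasi-linear time-fractional equations with multiplicative noise. Weak solutions of time-fractional Navier--Stokes equations are studied in \cite{ZP17,RKC26}. The recent paper \cite{RKC26} considers distributed orders in $(1/2,1)$. It proves two-dimensional uniqueness under additional time integrability, and does not establish it in the energy class.

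Several tools are borrowed. The Yosida approximation of $\partial_t^{*k}$ and the associated convexity inequality are used as in \cite{Gr85,Za09,LRS21}. The pointwise identification of a pseudo-monotone limit goes back to Hirano \cite{Hi89}; see also \cite{Li11,RSZ24}. Kato classes and excessive functions come from potential theory, and Lemma \ref{lem:dec} is a real interpolation argument.

Section \ref{s2} contains the main results. Theorems \ref{thm:diss}, \ref{thm:mon} and \ref{thm:loc} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. Section \ref{s6} gives examples of kernels and proves Theorem \ref{thm:sharp}. Applications are collected in Section \ref{s7}.

\section{Framework and main results}\label{s2}

Let $H$ be a real separable Hilbert space with norm $|\cdot|$, and let $V$ be a reflexive Banach space, densely and continuously embedded in $H$. Then $V$ is separable. Both the inner product and the dualization are written $\<\cdot,\cdot\>$. Fix $T\in(0,\infty)$ and $\alpha\in(1,\infty)$, and put $\alpha'=\alpha/(\alpha-1)$. Functions on $[0,T]$ are extended by zero, $L^p(E)$ stands for $L^p(0,T;E)$, and a hat denotes the Laplace transform. We always assume:
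\begin{itemize}
\item[(k)] $k\in L^1_{\rm loc}([0,\infty))$ is nonnegative, non-increasing, right continuous, not identically zero, and tends to $0$ at infinity.
\end{itemize}
Let $M$ be the measure with $M((s,\infty))=k(s)$, and let
\[
\psi(z)=z\hat k(z)=\int_{(0,\infty)}(1-e^{-zs})M(\mathrm ds).
\]
Then $\psi(\lambda)\uparrow k(0+)$ as $\lambda\uparrow\infty$. There are probability measures $\mu_t$ on $[0,\infty)$ with $\hat\mu_t=e^{-t\psi}$ \cite[Chapter 5]{SSV12}. For $n\ge1$ put
\[
\nu=\int_0^\infty\mu_t\d t,\qquad \pi_n=n\int_0^\infty e^{-nt}\mu_t\d t,\qquad\text{so that}\quad \hat\nu=\frac1\psi,\quad\hat\pi_n=\frac n{n+\psi},
\]
and define
\[
Ju=\nu*u,\qquad P_nu=\pi_n*u,\qquad D_n=n(I-P_n).
\]
Since $\nu*k=1$ a.e., $J$ is the fractional integral associated with $\partial_t^{*k}$.

Let $W$ be a cylindrical Wiener process in a separable Hilbert space $U$, with respect to a normal filtration $(\mathcal F_t)$. Let $L_{HS}$ be the space of Hilbert--Schmidt operators from $U$ to $H$. On $\Omega_T=[0,T]\times\Omega$, equipped with the progressive $\sigma$-algebra, set
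\[
\cH=L^2(\Omega_T;H),\quad \cV=L^\alpha(\Omega_T;V)\cap\cH,\quad \cV^*=L^{\alpha'}(\Omega_T;V^*)+\cH,\quad \cK=L^2(\Omega_T;L_{HS}).
\]
For $\kappa\in L^2(0,T)$, the formula $Sb(t)=\int_0^t\kappa(t-s)b(s)\d W(s)$ defines a bounded operator $S\colon\cK\to\cH$. We study
\begin{equation}\label{eq:int}
X+J\big(A(\cdot,X)-f\big)=x_0+S\big(B(\cdot,X)\big)\qquad \mathrm dt\otimes\mathbb P\text{-a.e.}
\end{equation}
For $\kappa=\nu*k_2$ this is equivalent to \eqref{eq:main} integrated from $0$ to $t$. Indeed, convolve \eqref{eq:int} with $k$; for the converse, convolve with $\nu$ and differentiate. The case $k_2=k$ corresponds to $\kappa=1$. Caputo derivatives of orders $\beta\in(0,1)$ and $\gamma<\beta+\frac12$ correspond to
\begin{equation}\label{eq:cap}
\psi(z)=z^\beta,\qquad \kappa(t)=t^{\beta-\gamma}/\Gamma(1+\beta-\gamma).
\end{equation}

For $\lambda>0$ write $(u,v)_\lambda=\E\int_0^Te^{-2\lambda t}\<u,v\>\d t$, with associated norm $\|\cdot\|_\lambda$. Put $q_\lambda(h)=(h,Jh)_\lambda$, which is positive for $h\ne0$ by \eqref{eq:planch} below. Define
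\[
[\kappa]_\lambda=\sup\big\{(h,\kappa)_\lambda:\ h\in L^2(0,T),\ q_\lambda(h)\le1\big\}.
\]
We call $\kappa$ \emph{admissible} if $[\kappa]_\lambda<\infty$ for some $\lambda>0$.

\begin{Theorem}\label{thm:diss}
\begin{enumerate}[label=(\roman*)]
\item We have $[1]_\lambda^2\le2\hat k(\lambda)$, so $\kappa=1$ is admissible. For every admissible $\kappa$, $[\kappa]_\lambda\downarrow0$ as $\lambda\uparrow\infty$.
\item Let $[\kappa]_\lambda<\infty$. Let $X\in\cV$, $G\in\cV^*$, $b\in\cK$ and $x\in L^2(\Omega,\mathcal F_0;H)$ satisfy $X+JG=x+Sb$. Put
\begin{equation}\label{eq:a}
a=[1]_\lambda(\E|x|^2)^{1/2}+[\kappa]_\lambda\|b\|_\lambda .
\end{equation}
Then for all $\eta\in(0,1)$
\begin{equation}\label{eq:diss}
(G,X)_\lambda\le\frac{a^2}4,\qquad (G,X)_\lambda+(1-\eta)^2\psi(\lambda)\|X\|_\lambda^2\le\frac{2a^2}\eta .
\end{equation}
\item For $V=H=U=\R$, the least $C\in[0,\infty]$ such that $(G,X)_\lambda\le C\|b\|_\lambda^2$ whenever $X+JG=Sb$ is $C=[\kappa]_\lambda^2/4$.
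\end{enumerate}
\end{Theorem}

For $a=0$, letting $\eta\to0$ gives the dissipativity constant $\psi(\lambda)$. It is at least the constant $\frac12\psi(2\lambda)$ of \cite[Theorem 2.1]{LRS21}.

Let $A\colon\Omega_T\times V\to V^*$ and $B\colon\Omega_T\times V\to L_{HS}$ be measurable. In the following conditions $\delta,\theta>0$, $C_1,C_2\ge0$ and $0\le g\in L^1(\Omega_T)$, and $u,v,v'\in V$ are arbitrary.
\begin{enumerate}[label=(H\arabic*),leftmargin=1.5cm]
\item $s\mapsto\<A(t,u+sv),v'\>$ is continuous.
\item $\<A(t,u)-A(t,v),u-v\>\ge\theta\|B(t,u)-B(t,v)\|_{HS}^2-C_1|u-v|^2$.
\item $\<A(t,v),v\>\ge\delta\|v\|_V^\alpha-C_2|v|^2-g(t)$.
\item $\|A(t,v)\|_{V^*}^{\alpha'}+\|B(t,0)\|_{HS}^2\le g(t)+C_2(\|v\|_V^\alpha+|v|^2)$.
\end{enumerate}
For $B=0$ and deterministic $A$ these are the conditions of \cite{LRS21}. Note that $\theta$ may be arbitrarily small.

\begin{Theorem}\label{thm:mon}
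Suppose that $\kappa$ is admissible and that (H1)--(H4) hold with $C_1<k(0+)$. Then for all $x_0\in L^2(\Omega,\mathcal F_0;H)$ and $f\in\cV^*$, equation \eqref{eq:int} has a unique solution $X\in\cV$. The map $x_0\mapsto X\in\cH$ is Lipschitz continuous.
\end{Theorem}

For locally monotone coefficients we use the Sonine condition ($\tilde{\rm k}$) and, in the presence of noise, condition (s).
\begin{itemize}[leftmargin=1.5cm]
\item[($\tilde{\rm k}$)] $\nu$ has a density $\tilde k$. Equivalently, $\tilde k*k=1$ a.e.\ for some $0\le\tilde k\in L^1_{\rm loc}$.
\item[(s)] There are $r>1$ and $\varepsilon,C>0$ such that $\tilde k\in L^r(0,T)$ and, for all $n\ge1$,
\[
n\pi_n\le CM\ \text{ on }(0,T],\qquad\|\kappa-P_n\kappa\|_{L^2(0,T)}\le Cn^{-1/2-3\varepsilon}.
\]
\end{itemize}
Let $C_0(E)$ be the space of continuous functions $[0,T]\to E$ vanishing at $0$. Now $A$, $B$ and $g$ are deterministic, and $f$ is absorbed in $A$. We assume that $g\ge1$ and that $Jg$ has a version in $C_0(\R)$; bounded $g$ qualify. Conditions (H2) and (H4) are replaced by the following: for every $R$ there is $C_R$ such that, if $|u|,|v|\le R$,
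\begin{itemize}[leftmargin=1.5cm]
\item[(H2$'$)] $\<A(t,u)-A(t,v),u-v\>\ge-C_R\big(g(t)+\|u\|_V^\alpha+\|v\|_V^\alpha\big)|u-v|^2$,
\item[(H4$'$)] $\|A(t,v)\|_{V^*}^{\alpha'}\le C_R\big(g(t)+\|v\|_V^\alpha\big)$.
\end{itemize}

\begin{Theorem}\label{thm:loc}
Suppose that ($\tilde{\rm k}$), (H1), (H2$'$), (H3) and (H4$'$) hold and that $V\subseteq H$ is compact. Let $x_0\in H$ and $f=0$.
\begin{enumerate}[label=(\roman*)]
\item If $B=0$, then \eqref{eq:int} has a unique solution $X\in L^\alpha(V)\cap L^\infty(H)$. It belongs to $C([0,T];H)$, satisfies $X(0)=x_0$, and depends locally Lipschitz continuously on $x_0$ in that space.
\item Assume also (s). Let $B\colon[0,T]\times H\to L_{HS}$ be measurable and Lipschitz in the second variable, uniformly in $t$, with $B(\cdot,0)$ bounded. Then \eqref{eq:int} has a unique progressively measurable solution with paths in $L^\alpha(V)\cap L^\infty(H)$. It has a version with paths in $C([0,T];H)$, and $\sup_t|X(t)|$ and $\int_0^T\|X\|_V^\alpha\d t$ have moments of all orders.
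\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:sharp}
Consider the Caputo case \eqref{eq:cap}.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma<(1+\beta)/2$, then $\kappa$ is admissible and ($\tilde{\rm k}$) and (s) hold.
\item If $\gamma\ge(1+\beta)/2$, there are a Gelfand triple, an autonomous monotone $A$ and a bounded deterministic $B=B(t)$ with the following properties. All assumptions of Theorems \ref{thm:mon} and \ref{thm:loc} on $V$, $A$ and $B$ hold, but for $x_0=0$ and $f=0$ equation \eqref{eq:int} almost surely has no solution in $L^\alpha(V)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
(i) The condition $C_1<k(0+)$ cannot be relaxed to $C_1\le k(0+)$. If $k=c1_{[0,T+1)}$, $V=H=\R$, $A(u)=-cu$ and the data vanish, then every $u\in L^2(0,T)$ is a solution.

(ii) Suppose that $B$ does not depend on $X$ and $SB$ has paths in $L^\alpha(V)\cap L^2(H)$. Then the shift used in \cite[Theorem 2.3]{LRS21} reduces \eqref{eq:int} to the deterministic case of Theorem \ref{thm:mon}, for any $\kappa\in L^2(0,T)$.

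(iii) Two questions remain open. We do not know whether Theorem \ref{thm:loc}(ii) holds for $\kappa=1$ without (s). For general kernels we prove that admissibility is necessary for the energy inequality, but not that it is necessary for solvability.
\end{Remark}

\section{Strong dissipativity in the presence of noise}\label{s3}

The operators $J,P_n,D_n$ commute and preserve progressive measurability. Comparing Laplace transforms gives
\begin{equation}\label{eq:alg}
JD_n=P_n,\quad \big(J+\tfrac1n\big)D_n=I,\quad P_nD_m=P_mD_n,\quad P_n-P_m=\big(\tfrac1m-\tfrac1n\big)P_mD_n .
\end{equation}
The $\pi_n$ are probability measures converging weakly to $\delta_0$. Hence $P_n\to I$ strongly on $L^p(E)$ for $p<\infty$, on $C_0(E)$, on $\cV$ and on $\cV^*$.

Let $E$ be a Hilbert space and $h\in L^2(E)$; for processes we take $E=L^2(\Omega;H)$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
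q_\lambda(h)=\frac1{2\pi}\int_\R\Big(\frac{\Re\psi}{|\psi|^2}\,\|\hat h\|_E^2\Big)(\lambda+i\xi)\d\xi .
\end{equation}
In particular $q_\lambda(Lh)\le\|L\|^2q_\lambda(h)$ for every bounded linear map $L$ from $E$ to a Hilbert space. Since $|\psi(\lambda+i\xi)|\ge\Re\psi(\lambda+i\xi)\ge\psi(\lambda)$, we also have
\begin{equation}\label{eq:two}
\psi(\lambda)\int_0^\infty e^{-2\lambda t}\|\nu*h\|_E^2\d t\le q_\lambda(h)\le\frac{\|h\|_\lambda^2}{\psi(\lambda)}.
\end{equation}
For any extension of $\kappa$ to $[0,\infty)$ with $e^{-\lambda t}\kappa\in L^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:suff}
[\kappa]_\lambda^2\le\frac1{2\pi}\int_\R\Big(\frac{|\psi|^2}{\Re\psi}\,|\hat\kappa|^2\Big)(\lambda+i\xi)\d\xi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:diss}(i)]
By \eqref{eq:two},
\[
(h,1)_\lambda=\psi(2\lambda)\int_0^\infty e^{-2\lambda t}\,\nu*h\d t\le\psi(2\lambda)\Big(\frac{q_\lambda(h)}{2\lambda\psi(\lambda)}\Big)^{1/2}.
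\]
Since $\psi(2\lambda)\le2\psi(\lambda)$, we get $[1]_\lambda^2\le2\hat k(\lambda)\to0$. By \eqref{eq:suff}, $[J\phi]_\lambda^2\le\|\phi\|_\lambda^2/\psi(\lambda)\to0$ for $\phi\in L^2(0,T)$. Every $\phi\in C^1([0,T])$ equals $\phi(0)+J(k*\phi')$, so $[\phi]_\lambda\to0$ for such $\phi$.

Let $\mu>0$ and $h_\mu(t)=e^{-2\mu t}h(t)$. Then $(h,\kappa)_{\lambda+\mu}=(h_\mu,\kappa)_\lambda$, and by Fubini's theorem
\[
q_{\lambda+\mu}(h)=q_\lambda(h_\mu)+2\mu\int_0^Te^{2\mu s}q_\lambda(1_{[s,T]}h_\mu)\d s\ge q_\lambda(h_\mu).
\]
Hence $[\kappa]_\lambda$ is non-increasing in $\lambda$, for every $\kappa$.

Now let $[\kappa]_{\lambda_0}<\infty$. By \eqref{eq:two}, $C_c^\infty(0,T)$ is dense in the completion of $L^2(0,T)$ with respect to $q_{\lambda_0}^{1/2}$. By the Riesz theorem, $\kappa$ can therefore be approximated in $[\cdot]_{\lambda_0}$ by functions
\[
\phi(t)=\int\big(h(t-s)+e^{-2\lambda_0s}h(t+s)\big)\nu(\mathrm ds),\qquad h\in C_c^\infty(0,T).
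\]
These belong to $C^1([0,T])$. So $\limsup_{\lambda\to\infty}[\kappa]_\lambda\le[\kappa-\phi]_{\lambda_0}$, which is arbitrarily small.
\end{proof}

The next lemma replaces It\^o's formula.

\begin{Lemma}\label{lem:ito}
Let $Y=x+Sb$ and let $a$ be as in \eqref{eq:a}. Then $|(h,Y)_\lambda|\le a\,q_\lambda(h)^{1/2}$ for all $h\in\cH$.
\end{Lemma}

\begin{proof}
For the term $x$, apply the definition of $[1]_\lambda$ to the scalar function $\E\<h(\cdot),x\>$.

Let $\mathcal I\colon\cK\to L^2(\Omega;H)$, $\mathcal Ib=\int_0^Tb\d W$, be the It\^o isometry. Put $\phi(t,\cdot)=\mathcal I^*h(t)$ and choose a jointly measurable version $\phi(t,s,\omega)$. Since $h(t)$ is $\mathcal F_t$-measurable, $\phi(t,s)=0$ for a.e.\ $s>t$. Since $\|\mathcal I^*\|\le1$,
\begin{equation}\label{eq:proj}
\E\int_0^Tq_\lambda(\phi(\cdot,s))\d s=q_\lambda(\mathcal I^*h)\le q_\lambda(h),
\end{equation}
where on the left $q_\lambda$ is computed for fixed $(s,\omega)$. Moreover,
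\[
(h,Sb)_\lambda=\E\int_0^T\!\int_s^Te^{-2\lambda t}\kappa(t-s)\<\phi(t,s),b(s)\>_{HS}\d t\d s .
\]
Translating a function supported in $[s,T]$ to the left by $s$ multiplies $q_\lambda$ by $e^{2\lambda s}$. So the inner integral is at most $[\kappa]_\lambda e^{-\lambda s}\|b(s)\|_{HS}\,q_\lambda(\phi(\cdot,s))^{1/2}$ in absolute value. Now use the Cauchy--Schwarz inequality and \eqref{eq:proj}.
\end{proof}

\begin{Lemma}\label{lem:disc}
Let $X\in\cH$ be arbitrary, $Y=x+Sb$ and $h=-D_n(X-Y)$. Then \eqref{eq:diss} holds with $G$ replaced by $h$ and $\psi(\lambda)$ replaced by $\psi_n=(1/\psi(\lambda)+1/n)^{-1}$.
\end{Lemma}

\begin{proof}
By \eqref{eq:alg}, $X-Y=-Jh-h/n$. Put $e=q_\lambda(h)+\|h\|_\lambda^2/n$. By Lemma \ref{lem:ito},
\[
(h,X)_\lambda=-e+(h,Y)_\lambda\le-e+a\sqrt e\le-(1-\eta)e+\frac{a^2}{4\eta},\qquad0<\eta\le1 .
\]
The choice $\eta=1$ gives the first inequality. By \eqref{eq:two} and the Cauchy--Schwarz inequality,
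\[
e\ge\psi_n\|X-Y\|_\lambda^2\ge\psi_n\big((1-\eta)\|X\|_\lambda^2-\eta^{-1}\|Y\|_\lambda^2\big).
\]
Finally, Lemma \ref{lem:ito} with $h=Y$ and \eqref{eq:two} give $\psi_n\|Y\|_\lambda^2\le\psi(\lambda)\|Y\|_\lambda^2\le a^2$. The second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diss}(ii) and (iii)]
If $X+JG=Y$, then $-D_n(X-Y)=P_nG$, which converges to $G$ in $\cV^*$. So (ii) follows from Lemma \ref{lem:disc}.

For (iii), take $h\in C_c^\infty(0,T)$, $b=1_{[0,\tau]}$, $G(t)=\int_0^{t\wedge\tau}h(t-s)\d W(s)$ and $X=Sb-JG$. If $\tau$ is so small that $\tau+\operatorname{supp}h\subset(0,T)$, the It\^o isometry gives
\[
(G,X)_\lambda=\big((h,\kappa)_\lambda-q_\lambda(h)\big)\|b\|_\lambda^2 .
\]
The supremum of the bracket over $h$ is $[\kappa]_\lambda^2/4$. Together with (ii) this proves (iii).
\end{proof}

\section{Proof of existence and uniqueness: the weakly monotone case}\label{s4}

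\begin{proof}[Proof of Theorem \ref{thm:mon}]
Write $\cA X=A(\cdot,X)-f$ and $BX=B(\cdot,X)$. By (H1) and (H4), $\cA\colon\cV\to\cV^*$ is hemicontinuous and bounded on bounded sets. By (H2) and (H4), $B\colon\cV\to\cK$ is then bounded on bounded sets and continuous along lines.

Fix $c\in(C_1,k(0+))$. By Theorem \ref{thm:diss}(i) we can choose first $\eta$ and then $\lambda$ such that
\[
(1-\eta)^2\psi(\lambda)>c\qquad\text{and}\qquad 4[\kappa]_\lambda^2/\eta\le\theta/4 .
\]
We drop the index $\lambda$ and define a continuous quadratic form on $\cV\times\cV^*\times\cK$ by
\[
Q(X,G,b)=(G,X)+c\|X\|^2-\tfrac\theta4\|b\|^2 .
\]
By Lemma \ref{lem:disc}, for all large $n$ and all $X\in\cV$, $b\in\cK$ and $x$,
\begin{equation}\label{eq:Q1}
Q\big(X,-D_n(X-x-Sb),b\big)\le C\,\E|x|^2 .
\end{equation}
By (H2),
\begin{equation}\label{eq:Q2}
Q(X-X',\cA X-\cA X',BX-BX')\ge(c-C_1)\|X-X'\|^2 .
\end{equation}

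\emph{Uniqueness.} If $X,X'$ are solutions with initial values $x_0,x_0'$, Theorem \ref{thm:diss}(ii) bounds the left side of \eqref{eq:Q2} by $C\,\E|x_0-x_0'|^2$. This gives uniqueness and Lipschitz dependence.

\emph{Approximation.} Define $\mathcal T_n\colon\cV\to\cV^*$ by $\mathcal T_nX=D_n(X-x_0-SBX)+\cA X$. It is hemicontinuous. By \eqref{eq:Q1} with $x=0$ and \eqref{eq:Q2}, it is monotone for the pairing $(\cdot,\cdot)$.

Take a convex combination of (H3) and of (H2) for the pair $(v,0)$, with weights $\sigma\le\frac12$ and $1-\sigma$. This gives
\[
\<A(t,v),v\>\ge\sigma\delta\|v\|_V^\alpha+\tfrac\theta2\|B(t,v)-B(t,0)\|_{HS}^2-(C_1+\sigma C_2)|v|^2-g-g^{1/\alpha'}\|v\|_V .
\]
Choose $\sigma>0$ with $C_1+\sigma C_2<c$. Then \eqref{eq:Q1} and Young's inequality give
\[
(\mathcal T_nX,X)\ge c'\big(\|X\|_{L^\alpha(\Omega_T;V)}^\alpha+\|X\|^2\big)-C,
\]
with $c'>0$ and $C$ independent of $n$. By the Browder--Minty theorem, a monotone, hemicontinuous and coercive map from a reflexive Banach space to its dual is surjective \cite[Chapter 2]{Ba10}. So there are $X_n$ with $\mathcal T_nX_n=0$, and they are bounded in $\cV$.

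\emph{Passage to the limit.} Put $G_n=\cA X_n$ and $b_n=BX_n$. Along a subsequence, $(X_n,G_n,b_n)$ converges weakly to some $(X,G,b)$ in $\cV\times\cV^*\times\cK$. By \eqref{eq:alg}, $X_n+JG_n+G_n/n=x_0+Sb_n$. Hence $X+JG=x_0+Sb$, and therefore
\[
-D_n\big(X_n-X-S(b_n-b)\big)=G_n-P_nG .
\]
Since $P_nG\to G$ strongly in $\cV^*$, \eqref{eq:Q1} yields $\limsup_nQ(\xi_n)\le0$ for $\xi_n=(X_n-X,G_n-G,b_n-b)$.

Let $X'\in\cV$ and $\xi=(X-X',G-\cA X',b-BX')$. By \eqref{eq:Q2}, $Q(\xi_n+\xi)\ge0$. Since $\xi_n\rightharpoonup0$, we have $Q(\xi_n+\xi)-Q(\xi_n)\to Q(\xi)$. Thus $Q(\xi)\ge0$. The choice $X'=X$ gives $b=BX$. The choice $X'=X-s\phi$ with $s>0$ and $\phi\in\cV$ gives
\[
(G-\cA(X-s\phi),\phi)+cs\|\phi\|^2\ge0 .
\]
Letting $s\downarrow0$ we obtain $G=\cA X$.
\end{proof}

\section{Proof of existence and uniqueness: the locally monotone case}\label{s5}

In this section the hypotheses of Theorem \ref{thm:loc} are in force. By \eqref{eq:alg}, $\pi_n$ has a density, again denoted by $\pi_n$, and
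\begin{equation}\label{eq:res}
\tilde k=\tfrac1n\pi_n+\tilde k*\pi_n .
\end{equation}
In particular $\pi_n\le n\tilde k$ and $\tilde k*\pi_n\le\tilde k$, and $P_n$ maps $L^\infty(E)$ into $C_0(E)$. We use three elementary facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=1.3cm]
\item For $\rho\ge0$, the function $J\rho$ is defined at every $t$ and is lower semicontinuous. So an a.e.\ upper bound for it holds everywhere. Also $\int_0^T\rho\d t=(k*J\rho)(T)$.
\item If $0\le w\in L^1(0,t)$ and $w\le a+cJw$ a.e.\ with constants $a,c$, then $w\le C(c)a$ a.e. To see this, iterate the inequality. For large $\lambda$, the operator $cJ$ has norm at most $c/\psi(\lambda)\le\frac12$ on $L^1$ and $L^\infty$ weighted by $e^{-\lambda t}$.
\item Let $h$ range over a set on which $J\|h\|_E^{\alpha'}\le K$. By H\"older's inequality,
\[
\sup\nolimits_t\|Jh-(\tilde k\wedge m)*h\|_E\le K^{1/\alpha'}\|\tilde k-\tilde k\wedge m\|_{L^1(0,T)}^{1/\alpha}.
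\]
So the functions $Jh$ are equicontinuous elements of $C_0(E)$, and on this set $J$ is continuous from $L^{\alpha'}(E)$ to $C_0(E)$.
\end{enumerate}

\subsection{Pathwise dissipativity}

For part (i) of Theorem \ref{thm:loc} put $\cB=\{0\}$. Under (s), fix $p\ge\max(2,r')$ with $r'/p\le\varepsilon$, where $r'=r/(r-1)$. Let $\mathbb D=\{1,2,4,\dots\}$ and
\[
\|F\|_{(t)}^p=\int_0^t\Big(|F|^p+\sum_{n\in\mathbb D}n^{(1/2+2\varepsilon)p}|F-P_nF|^p\Big)\d s,
\]
and put $\cB=\{F\in L^p(H):\|F\|_{(T)}<\infty\}$. This space is separable. The seminorm $\|F\|_{(t)}$ is continuous in $t$ and depends only on $F|_{[0,t]}$. For $Y=(x,F)\in H\times\cB$ write $Y(t)=x+F(t)$ and $\|Y\|_{(t)}=|x|+\|F\|_{(t)}$.

\begin{Lemma}\label{lem:dec}
Every $F\in\cB$ can be written as $F=\sum_{n\in\mathbb D}P_nf_n$ with $f_n\in C_0(H)$, and as $F=v+Jh$ with $v\in C_0(V)$ and $h\in L^\infty(V^*)$, in such a way that for all $t\le T$
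\[
\sum_{n\in\mathbb D}\sqrt n\,\sup_{[0,t]}|f_n|+\sup_{[0,t]}\big(\|v\|_V+\|h\|_{V^*}\big)\le C\|F\|_{(t)} .
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:alg}, $P_{2n}^2-P_n^2=P_n(P_{2n}+P_n)(I-P_{2n})$. Take $f_n=(P_{2n}+P_n)(I-P_{2n})F$, adding $P_1F$ for $n=1$. The series then telescopes to $F$. Interpolating between $\|\pi_n\|_{L^1}\le1$ and $\|\pi_n\|_{L^r(0,T)}\le Cn$ gives $\|\pi_n\|_{L^{p'}(0,T)}\le Cn^\varepsilon$. So $f_n\in C_0(H)$ and $\sup_{[0,t]}|f_n|\le Cn^{-1/2-\varepsilon}\|F\|_{(t)}$.

Let $v_n(t)$ minimize $|f_n(t)-v|^2+\|v\|_V^2/n$ over $v\in V$. Comparison with $v=0$ and the first-order condition give
\[
\|v_n\|_V\le\sqrt n\,|f_n|,\qquad\|f_n-v_n\|_{V^*}\le\|v_n\|_V/n\le|f_n|/\sqrt n .
\]
Proximal maps are continuous in $H$, so $v_n$ is weakly continuous, hence measurable, in $V$. Put $v=\sum P_nv_n$ and $h=\sum D_n(f_n-v_n)$, and use $JD_n=P_n$ and $\|D_n\|\le2n$.
\end{proof}

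\begin{Lemma}\label{lem:path}
Let $X\in L^\alpha(V)\cap L^2(H)$, $G\in L^{\alpha'}(V^*)+L^2(H)$ and $Y\in H\times\cB$ satisfy $X+JG=Y$. Then for a.e.\ $t$
\begin{equation}\label{eq:path}
\tfrac18|X(t)|^2+J\<G,X\>(t)\le C\|Y\|_{(t)}^2+J|X|^2(t).
\end{equation}
\end{Lemma}

\begin{proof}
For Lipschitz functions $y,z$ on $(-\infty,T]$ vanishing on $(-\infty,0]$, put
\begin{align*}
Dy(t)&=\int(y(t)-y(t-s))M(\mathrm ds)=(k*y')(t),\\
\Theta(y,z)(t)&=\int\<y(t)-y(t-s),z(t)-z(t-s)\>M(\mathrm ds),
\end{align*}
and $\Theta(y)=\Theta(y,y)$. We have $JDy=y$ and $\<Dy,z\>+\<y,Dz\>=D\<y,z\>+\Theta(y,z)$. Hence
\begin{equation}\label{eq:leib}
J\<Dy,z\>+J\<y,Dz\>=\<y,z\>+J\Theta(y,z).
\end{equation}

First let $G\in C_c^\infty((0,T);H)$. Put $Z=-JG$, so that $DZ=-G$, and $N^2=|Z|^2+J\Theta(Z)+J|Z|^2$. We claim that under (s), for $\phi\in C_0(H)$ and $m=\sup_{[0,t]}|\phi|$,
\begin{equation}\label{eq:claim}
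|J\<G,P_n\phi\>(t)|\le C\sqrt n\,m\,N(t).
\end{equation}
By approximation we may assume that $\phi$ is Lipschitz. Let $y=P_n\phi$. Then $Dy=D_n\phi$, and on $[0,t]$ we have $|y|\le m$ and $|Dy|\le2nm$. By \eqref{eq:leib}, $J\Theta(y)(t)\le Cnm^2$. So the Cauchy--Schwarz inequality bounds $\<Z,y\>(t)$ and $J\Theta(Z,y)(t)$ by the right side of \eqref{eq:claim}.

By \eqref{eq:leib} it remains to bound $J\<Z,Dy\>(t)$. We have $\<Z,Dy\>=D_n\<Z,\phi\>-\chi$, where
\[
\chi(\tau)=n\int_0^\tau\<Z(\tau)-Z(\tau-s),\phi(\tau-s)\>\pi_n(s)\d s .
\]
Since $\pi_n\le n\tilde k$, at time $t$ we have
\[
|JD_n\<Z,\phi\>|=|P_n\<Z,\phi\>|\le m\,(nJ|Z|^2)^{1/2}.
\]
Since $n\pi_n\le CM$, we have $|\chi|\le Cm(n\Theta(Z))^{1/2}$ on $[0,t]$, and so $|J\chi|\le Cm(nJ\Theta(Z))^{1/2}$. This proves \eqref{eq:claim}.

Lemma \ref{lem:dec} now gives $|J\<G,F\>(t)|\le C\|F\|_{(t)}N(t)$, which is trivial if $\cB=\{0\}$. Further, $J\<G,x\>=-\<Z,x\>$, and $2J\<G,Z\>=-N^2+J|Z|^2$ by \eqref{eq:leib}. Adding these up and using Young's inequality, we get
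\[
J\<G,X\>(t)\le-\tfrac14|Z(t)|^2+\tfrac12J|Z|^2(t)+C\|Y\|_{(t)}^2 .
\]
Since $Z=X-Y$ and $\sup_{[0,t]}|Y|\le C\|Y\|_{(t)}$, this implies \eqref{eq:path}. By density, \eqref{eq:path} holds for all $G\in L^2(H)$ and $X=Y-JG$.

In the general case put $G_n=P_nG=-D_n(X-Y)\in L^2(H)$ and $X_n=Y-JG_n=X+G_n/n$. Then $\<G_n,X_n\>\ge\<G_n,X\>$. Moreover $X_n\to X$ in $L^2(H)$ and $\<G_n,X\>\to\<G,X\>$ in $L^1(0,T)$. So \eqref{eq:path} passes to the limit.
\end{proof}

\subsection{Continuity in $H$}

\begin{Lemma}\label{lem:conv}
Let $x\in H$, $G\in L^{\alpha'}(V^*)+L^1(H)$ and $u=x-JG\in L^\alpha(V)\cap L^\infty(H)$. Then
\[
D_n(|u|^2-|x|^2)\le-2P_n\<G,u\>\quad\text{a.e.}
\]
\end{Lemma}

\begin{proof}
Let $\bar u$ be the extension of $u$ by $x$ to negative times. Then $D_m(u-x)(t)=m\int_0^\infty(\bar u(t)-\bar u(t-s))\pi_m(s)\d s$, and the same formula holds for $|u|^2$. By convexity,
\[
D_m(|u|^2-|x|^2)\le2\<D_m(u-x),u\>=-2\<P_mG,u\>.
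\]
Apply $P_n$, use $P_nD_m=P_mD_n$, and let $m\to\infty$ in $L^1(0,T)$.
\end{proof}

\begin{Proposition}\label{prop:cont}
Let $x\in H$, $G\in L^{\alpha'}(V^*)$ and $u=x-JG\in L^\alpha(V)\cap L^\infty(H)$. Suppose that $J(\|u\|_V^\alpha+\|G\|_{V^*}^{\alpha'})$ is bounded and that $\<G,u\>\ge-cg$ for a constant $c$. Then $u\in C([0,T];H)$ and $u(0)=x$.
\end{Proposition}

\begin{proof}
By (F3), $u=x-JG$ is continuous in $V^*$ and $u(0)=x$. Being bounded in $H$, $u$ is weakly continuous in $H$. It therefore suffices to show that $|u|^2$ is upper semicontinuous.

\emph{Step 1: $P_n|u|^2(t)\to|u(t)|^2$ for every $t\in(0,T]$.} Fix $t$. By Jensen's inequality and \eqref{eq:res}, each $P_m$ is a contraction on
\[
L^q\big((0,t),\tilde k(t-s)\d s;E\big),\qquad1\le q<\infty .
\]
By density of continuous functions, $P_m\to I$ strongly on these spaces. Since $Jk=1$ a.e., the function $u_m=u-P_mu$ satisfies $u_m=-JG_m$ with $G_m=(G-P_mG)-(k-P_mk)x$. H\"older's inequality gives
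\[
J|\<G_m,u_m\>|\le C\big(J\|G-P_mG\|_{V^*}^{\alpha'}\big)^{1/\alpha'}+C\,J|k-P_mk|=:\tfrac12\epsilon_m .
\]
By (F1) and the preceding remarks, $\epsilon_m$ is a bounded function and $\epsilon_m(t)\to0$.

Apply Lemma \ref{lem:conv} to $u_m$, and then apply $J$. This gives $P_n|u_m|^2\le2P_nJ|\<G_m,u_m\>|$ a.e., and hence everywhere, because both sides are continuous. By \eqref{eq:res}, $P_n|u_m|^2(t)\le\epsilon_m(t)$ for all $n$.

The function $P_mu$ is continuous in $H$. So with $y_m=P_mu(t)$,
\[
\limsup_{n\to\infty}P_n|u-y_m|^2(t)\le\epsilon_m(t).
\]
Since $P_n(u-y_m)(t)\rightharpoonup u(t)-y_m$, Jensen's inequality yields $|u(t)-y_m|^2\le\epsilon_m(t)$. Hence $\limsup_nP_n|u-u(t)|^2(t)\le4\epsilon_m(t)$. Letting $m\to\infty$ proves the claim.

\emph{Step 2.} Let $e=|x|^2-|u|^2+2cJg$, with the continuous version of $Jg$. By Lemma \ref{lem:conv}, $D_ne\ge0$ a.e. By the last identity in \eqref{eq:alg}, the continuous functions $P_ne$ increase with $n$. They converge to $e$ at every $t>0$ by Step 1, and $P_ne(0)=e(0)=0$. So $e$ is lower semicontinuous on $[0,T]$, that is, $|u|^2$ is upper semicontinuous.
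\end{proof}

\subsection{The pathwise equation}

\begin{Proposition}\label{prop:det}
For every $Y\in H\times\cB$, the equation $X+JA(\cdot,X)=Y$ has a unique solution $X=\Phi(Y)$ in $L^\alpha(V)\cap L^\infty(H)$. It is continuous in $H$, $X(0)=x$, and
\begin{equation}\label{eq:apr}
\sup_{[0,t]}\big(|X|^2+J\|X\|_V^\alpha\big)\le C\big(1+\|Y\|_{(t)}^2\big),\qquad t\le T.
\end{equation}
Moreover, there are $\epsilon,L>0$, depending on $Y$, such that for all $t\le T$
\begin{equation}\label{eq:lip}
\sup_{[0,t]}|\Phi(Y_1)-\Phi(Y_2)|\le L\|Y_1-Y_2\|_{(t)}\quad\text{whenever }\|Y_i-Y\|_{(t)}\le\epsilon,\ i=1,2 .
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step 1: regularity.} For any solution, \eqref{eq:apr} holds a.e.\ by \eqref{eq:path}, (H3) and (F2). Write $F=v+Jh$ as in Lemma \ref{lem:dec}, and put $u=X-v$ and $G=A(\cdot,X)-h$. Then $u=x-JG$. By (H3), (H4$'$) and Young's inequality,
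\begin{equation}\label{eq:coer}
\<G,u\>\ge\tfrac\delta2\|X\|_V^\alpha-cg\quad\text{a.e.\ on }[0,t],
\end{equation}
where $c$ depends only on bounds for $|X|$, $\|v\|_V$ and $\|h\|_{V^*}$ on $[0,t]$. By \eqref{eq:apr} and (H4$'$), Proposition \ref{prop:cont} applies. So $X$ is continuous in $H$ and $X(0)=x$.

\emph{Step 2: the Kato property.} Fix a solution $X$ with datum $Y$. Let $X'$ be any solution with a datum $Y'=(x',F')$ such that $\|Y'-Y\|_{(t)}\le1$. Decompose $F'$ by adding the decompositions of $F$ and $F'-F$, and define $u'$ accordingly. Lemma \ref{lem:conv} and \eqref{eq:coer} give, a.e.\ on $[0,t]$,
\[
\tfrac\delta nP_n\|X'\|_V^\alpha\le\tfrac{2c}nP_ng-(I-P_n)\big(|u'|^2-|x'|^2\big).
\]
Here $\frac1nP_ng=(I-P_n)Jg$. Both $Jg$ and $|u|^2-|x|^2$ belong to $C_0(\R)$. Consequently, a.e.\ on $[0,t]$,
\begin{equation}\label{eq:kato}
\tfrac1nP_n\big(g+\|X'\|_V^\alpha\big)\le\omega_n+C\Big(\sup_{[0,t]}|X'-X|+\|Y'-Y\|_{(t)}\Big),
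\end{equation}
where $\omega_n\to0$, and $\omega_n$ and $C$ do not depend on $t$, $Y'$ or $X'$.

\emph{Step 3: uniqueness and \eqref{eq:lip}.} Let $X_1,X_2$ be solutions with data $Y_1,Y_2$, and suppose that for some $\eta\le1$
\begin{equation}\label{eq:near}
\|Y_i-Y\|_{(t)}\le\eta,\qquad\sup_{[0,t]}|X_i-X|\le\eta,\qquad i=1,2 .
\end{equation}
Put $w=|X_1-X_2|^2$ and $w^*(s)=\sup_{[0,s]}w$. By \eqref{eq:path} and (H2$'$), $w\le a+J(\rho w)$ a.e.\ on $[0,t]$, where
\[
a=C\|Y_1-Y_2\|_{(t)}^2,\qquad\rho=C\big(g+\|X_1\|_V^\alpha+\|X_2\|_V^\alpha\big).
\]
By \eqref{eq:kato} we can fix $n$ and $\eta$, depending only on $X$ and $Y$, such that $P_n\rho\le n/2$ a.e.\ on $[0,t]$. Then \eqref{eq:res} gives
\[
J(\rho w)=\tfrac1nP_n(\rho w)+JP_n(\rho w)\le\tfrac12w^*+\tfrac n2Jw^* .
\]
The right side is continuous and non-decreasing, so $w^*\le2a+nJw^*$. By (F2), \eqref{eq:near} therefore implies
\[
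\sup_{[0,t]}|X_1-X_2|\le L\|Y_1-Y_2\|_{(t)},
\]
with $L\geq1$ depending only on $X$ and $Y$.

Choose $\epsilon<\eta/L$ and let $\|Y_1-Y\|_{(t)}\le\epsilon$. Then $|X_1(0)-X(0)|<\eta$. Suppose that $|X_1-X|$ reaches $\eta$ for the first time at $t_1\le t$. The estimate just proved, applied to $X_1$ and $X$ on $[0,t_1]$, gives $\eta\le L\epsilon$, a contradiction. So \eqref{eq:near} holds whenever $\|Y_i-Y\|_{(t)}\le\epsilon$. This proves \eqref{eq:lip} and, with $Y_1=Y_2=Y$, uniqueness.

\emph{Step 4: Galerkin approximation.} For fixed $t$, the operator $A=A(t,\cdot)$ has the following property (cf.\ \cite{Li11,RSZ24}).
\begin{itemize}
\item[(P)] If $v_i\rightharpoonup v$ in $V$ and $\limsup_i\<Av_i,v_i-v\>\le0$, then $\<Av_i,v_i-v\>\to0$ and $Av_i\rightharpoonup Av$.
\end{itemize}
Indeed, $v_i\to v$ in $H$, so the first claim follows from (H2$'$). If $v^*$ is a weak cluster point of $(Av_i)$, then (H2$'$) gives $\<v^*-A(v-sy),y\>\ge-C_ys$ for $y\in V$ and $0<s\le1$. Hence $v^*=Av$ by (H1).

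Let $e_1,e_2,\ldots\in V$ be orthonormal in $H$ with dense span in $V$. Put $H_N=\operatorname{span}(e_1,\dots,e_N)$ and $\Pi_Nv^*=\sum_{i\le N}\<v^*,e_i\>e_i$. By (P), (H4$'$) and (F3), the map
\[
X\mapsto\Pi_NY-J\Pi_NA(\cdot,X)
\]
is continuous and compact on $C([0,T];H_N)$. Any fixed point of $\sigma$ times this map, $\sigma\in[0,1]$, is bounded uniformly in $\sigma$, by \eqref{eq:path}, (H3) and (F2). Schaefer's theorem gives a fixed point $X_N$ for $\sigma=1$. It satisfies \eqref{eq:apr} uniformly in $N$.

By (F3), the functions $\<X_N,e_i\>$, $N\ge i$, are equicontinuous. So along a subsequence,
\[
X_N(t)\rightharpoonup X(t)\text{ in }H\text{ for every }t,\quad X_N\rightharpoonup X\text{ in }L^\alpha(V),\quad A(\cdot,X_N)\rightharpoonup G\text{ in }L^{\alpha'}(V^*),
\]
and $X+JG=Y$. Compactness of $V\subseteq H$ means that $\|I-\Pi_j\|_{V\to H}\to0$. Hence $X_N\to X$ in $L^1(H)$ and, by boundedness, in $L^2(H)$.

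\emph{Step 5: $G=A(\cdot,X)$.} Let $\varpi(s)=\nu([0,T-s])$, which is positive for $s<T$. Fix $j$ and $\phi\in\bigcup_iL^\infty(H_i)$, and put $\zeta=\Pi_jY+J\phi$. For large $N$ apply \eqref{eq:path} to $X_N-\zeta$ and integrate over $[0,T]$. This gives
\[
\int_0^T\varpi\<A(\cdot,X_N)+\phi,X_N-\zeta\>\d s\le C\|Y-\Pi_jY\|_{(T)}^2+C\|X_N-\zeta\|_{L^2(H)}^2 .
\]
Therefore $\ell=\limsup_N\int_0^T\varpi\<A(\cdot,X_N),X_N\>\d s$ satisfies
\[
\ell\le\int_0^T\varpi\big(\<G,\zeta\>-\<\phi,X-\zeta\>\big)\d s+C\|Y-\Pi_jY\|_{(T)}^2+C\|X-\zeta\|_{L^2(H)}^2 .
\]
By density this holds for all $\phi\in L^\alpha(V)\cap L^2(H)$. Take $\phi=D_n(X-\Pi_jY)$. Then $X-\zeta=\phi/n$, so $\<\phi,X-\zeta\>\ge0$, and $\zeta\to X$ in $L^\alpha(V)\cap L^2(H)$ as $n\to\infty$. Also $\|Y-\Pi_jY\|_{(T)}\to0$ as $j\to\infty$, by dominated convergence. Thus
\[
\limsup_{N\to\infty}\int_0^T\varpi\chi_N\d s\le0,\qquad\text{where }\chi_N=\<A(\cdot,X_N),X_N-X\>.
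\]
By (H3) and (H4$'$),
\begin{equation}\label{eq:low}
\chi_N\ge\tfrac\delta2\|X_N\|_V^\alpha-C\big(g+\|X\|_V^\alpha\big).
\end{equation}
So for a.e.\ $t$, along any subsequence on which $\chi_N(t)$ is bounded above, $X_N(t)\rightharpoonup X(t)$ in $V$. By (P), $\liminf_N\chi_N(t)\ge0$ a.e. By \eqref{eq:low} and dominated convergence, $\chi_N^-\to0$ in $L^1(0,T)$. Hence $\varpi\chi_N\to0$ in $L^1(0,T)$, and $\chi_N\to0$ a.e.\ along a subsequence. Using (P) once more, $A(t,X_N(t))\rightharpoonup A(t,X(t))$ for a.e.\ $t$. This identifies the weak limit $G$.
\end{proof}

\subsection{Multiplicative noise}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Part (i) is Proposition \ref{prop:det} with $\cB=\{0\}$. We prove (ii).

By the stochastic Fubini theorem, $(I-P_n)Sb$ is the stochastic convolution of $b$ with kernel $\kappa-P_n\kappa$. The Burkholder--Davis--Gundy and Young inequalities and (s) therefore give
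\begin{equation}\label{eq:bdg}
\E\|Sb\|_{(t)}^p\le C\,\E\int_0^t\|b\|_{HS}^p\d s .
\end{equation}
By localization, $Sb\in\cB$ a.s.\ for every progressive $b$ with paths in $L^p(L_{HS})$. By the local property of the It\^o integral, $\|Sb-Sb'\|_{(\tau)}=0$ if $b=b'$ a.e.\ before a stopping time $\tau$.

Put $\Psi(F)(t)=B(t,\Phi(x_0,F)(t))$. By Proposition \ref{prop:det}, $\Phi$ is continuous and non-anticipating, and
\begin{equation}\label{eq:lin}
\|\Psi(F)(t)\|_{HS}\le C(1+\|F\|_{(t)}).
\end{equation}
Solutions $X$ of \eqref{eq:int} correspond to progressive $b$ with paths in $L^p(L_{HS})$ and $b=\Psi(Sb)$, through $X=\Phi(x_0,Sb)$.

\emph{Truncation.} Let $O_m$ be the set of $F_0\in\cB$ with $\|F_0\|_{(T)}\le m$ such that, for all $t\le T$,
\[
\|\Psi(F)(t)-\Psi(F')(t)\|_{HS}\le m\|F-F'\|_{(t)}\quad\text{if }\|F-F_0\|_{(t)},\ \|F'-F_0\|_{(t)}\le2/m .
\]
By \eqref{eq:lip}, $O_m\uparrow\cB$. We only consider $m$ with $O_m\ne\emptyset$, and put
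\[
d_m(t,F)=\inf_{F_0\in O_m}\|F-F_0\|_{(t)} .
\]
This function is $1$-Lipschitz in $F$ for $\|\cdot\|_{(t)}$. In $t$ it is non-decreasing and upper semicontinuous, hence right continuous. Let $\vartheta\colon[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Then
\[
\Psi_m(F)(t)=\vartheta\big(m\,d_m(t,F)\big)\Psi(F)(t)
\]
is bounded, and globally Lipschitz in $F$ for $\|\cdot\|_{(t)}$, uniformly in $t$. By \eqref{eq:bdg} and Picard iteration, there is a bounded progressive $b_m$ with $b_m=\Psi_m(Sb_m)$.

\emph{Uniqueness.} Suppose that $b$ and $b'$ solve $b=\Psi(Sb)$ before a stopping time $\tau$. Put
\[
\sigma_m=\tau\wedge\inf\{t:d_m(t,Sb)\vee d_m(t,Sb')>1/(2m)\}.
\]
Before $\sigma_m$ both processes solve the truncated equation. So they agree there, by \eqref{eq:bdg} and Gronwall's lemma. Almost surely $Sb,Sb'\in O_m$ for large $m$, and then $\sigma_m=\tau$. Hence $b=b'$ a.e.\ before $\tau$.

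\emph{Existence.} Each $b_m$ solves $b=\Psi(Sb)$ before
\[
\tau_m=T\wedge\inf\{t:d_m(t,Sb_m)>1/(2m)\}.
\]
By uniqueness we can define $b$ by $b=b_m$ on $[0,\tau_m)$ and $b=0$ from $\sup_m\tau_m$ on. The process $b$, cut off at $\max_{j\le m}\tau_j$, is bounded. By \eqref{eq:bdg}, \eqref{eq:lin} and Gronwall's lemma, its norm in $L^p(\Omega_T;L_{HS})$ is bounded uniformly in $m$. Thus $\E\|Sb\|_{(T)}^p<\infty$. Almost surely, then, $Sb\in O_m$ for large $m$, and so
\[
d_m(\tau_m,Sb_m)=d_m(\tau_m,Sb)=0 .
\]
By right continuity this forces $\tau_m=T$. Hence $b=\Psi(Sb)$ a.e.\ on $[0,T]$. The moment bounds follow from \eqref{eq:apr} and (F1), since $p$ can be taken arbitrarily large.
\end{proof}

\section{Examples of kernels}\label{s6}

\begin{Example}[General kernels]
Theorem \ref{thm:mon} applies to every $k$ satisfying (k) if $k_2=k$. It also applies if $k_2\in L^2(0,T)$, by \eqref{eq:suff}. If $M$ is infinite and absolutely continuous, then the $\mu_t$, $t>0$, are absolutely continuous and ($\tilde{\rm k}$) holds. So Theorem \ref{thm:mon} with $k_2=k$ and Theorem \ref{thm:loc}(i) cover all the kernels listed in \cite[Section 6]{LRS21}.
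\end{Example}

\begin{Example}[Caputo, multi-term and distributed order derivatives]\label{ex:mix}
Let $\psi(z)=\int z^\beta\varrho(\mathrm d\beta)$, where $\varrho\neq0$ is a finite measure on $[\beta_0,\beta_1]\subset(0,1)$. On the closed upper half-plane all the powers $z^\beta$ have argument in $[0,\beta_1\pi]$. Hence
\[
|n+\psi|\ge c(n+|\psi|),\qquad|\psi(z)|\ge c\min(|z|^{\beta_0},|z|^{\beta_1}).
\]
Put $\varphi(y)=\psi(-y+i0)$. The Stieltjes inversion formula \cite[Chapters 6 and 7]{SSV12} shows that the densities of $M$, $\nu$ and $\pi_n$ are the Laplace transforms of
\[
\frac{\Im\varphi}\pi,\qquad\frac{\Im\varphi}{\pi|\varphi|^2},\qquad\frac{n\Im\varphi}{\pi|n+\varphi|^2},
\]
respectively. So $n\pi_n\le CM$, and $\tilde k(s)\le Cs^{\beta_0-1}$ on $(0,T]$.

Suppose that for some $\sigma\in(\frac12,1]$
\begin{equation}\label{eq:crit}
\int_\R\big(|\psi|^{2\sigma}|\hat\kappa|^2\big)(1+i\xi)\d\xi<\infty .
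\end{equation}
The transform of $\kappa-P_n\kappa$ is $\psi\hat\kappa/(n+\psi)$, which is bounded by $Cn^{-\sigma}|\psi|^\sigma|\hat\kappa|$. So (s) holds. Since $|\psi|\le C\Re\psi$ for $\Re z>0$, \eqref{eq:suff} shows that $\kappa$ is admissible. For $\kappa=1$, condition \eqref{eq:crit} holds as soon as $2\sigma\beta_1<1$. Thus Theorem \ref{thm:loc}(ii) applies to all these kernels with $k_2=k$.
\end{Example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Here $\hat\kappa(z)=z^{\gamma-\beta-1}$, so \eqref{eq:crit} reads $\gamma<\frac12+\beta(1-\sigma)$. Take $\sigma$ close to $\frac12$.

(ii) After a linear change of time we may assume that $T=2$. Let $\alpha=2/(1-\beta)$. Then $1/\alpha'-1/\alpha=\beta$, and $\kappa(t)\ge ct^{-1/\alpha}$ on $(0,2]$. Put $N_m=2^{2^m}$ and $w_m=mN_m^{\beta/2}$ for $m\ge1$. Let $U=H=\ell^2$ over the indices $(m,i)$, $0\le i<N_m$, and define $V$ and $A$ by
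\[
\|v\|_V^\alpha=\sum_{m,i}w_m^\alpha|v_{m,i}|^\alpha,\qquad A(v)_{m,i}=w_m^\alpha|v_{m,i}|^{\alpha-2}v_{m,i}.
\]
H\"older's inequality gives $\sum_iv_{m,i}^2\le m^{-2}\|v\|_V^2$, so $V\subseteq H$ is compact. The operator $A$ is monotone and continuous, and $\<A(v),v\>=\|A(v)\|_{V^*}^{\alpha'}=\|v\|_V^\alpha$.

Let $I_{m,i}=[i/N_m,(i+1)/N_m)$, and let $B(t)$ be diagonal with entries $m^{-1}1_{I_{m,i}}(t)$. Then $\|B(t)\|_{HS}^2\le\sum_mm^{-2}$. So all assumptions on $V$, $A$ and $B$ hold.

Let $F=SB$ and $L_m=\log N_m$, and define
\[
y_m(t)=t^{-1/\alpha'}1_{[1/N_m,1]}(t),\qquad\zeta_{m,i}=\int_0^2y_m(t-i/N_m)F_{m,i}(t)\d t .
\]
For $s\in I_{m,i}$ we have $\int y_m(t-i/N_m)\kappa(t-s)\d t\ge cL_m$. So for fixed $m$, the $\zeta_{m,i}$ are i.i.d.\ centred Gaussian variables with standard deviation at least $cL_m/(m\sqrt{N_m})$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely
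\begin{equation}\label{eq:lb}
\sum_i|\zeta_{m,i}|\ge c\,m^{-1}L_m\sqrt{N_m}\quad\text{for all large }m .
\end{equation}

Suppose that for such an $\omega$ we have $F=X+JG$ with $X\in L^\alpha(V)$ and $G=A(X)\in L^{\alpha'}(V^*)$. By the Hardy--Littlewood theorem \cite[Theorem 3.5]{SKM93}, $J$ is bounded from $L^{\alpha'}(0,2)$ to $L^\alpha(0,2)$. Since $\|y_m\|_{L^{\alpha'}}=L_m^{1/\alpha'}$, H\"older's inequality gives
\begin{align*}
\sum_i|\zeta_{m,i}|&\le CL_m^{1/\alpha'}\sum_i\big(\|X_{m,i}\|_{L^\alpha}+\|G_{m,i}\|_{L^{\alpha'}}\big)\\
&\le CL_m^{1/\alpha'}\big(N_m^{1/\alpha'}w_m^{-1}\|X\|_{L^\alpha(V)}+N_m^{1/\alpha}w_m\|G\|_{L^{\alpha'}(V^*)}\big)\le C(\omega)\,mL_m^{1/\alpha'}\sqrt{N_m}.
\end{align*}
Together with \eqref{eq:lb}, this gives $L_m^{1/\alpha}\le C(\omega)m^2$ for all large $m$. This is impossible, because $L_m=2^m\log2$.
\end{proof}

\section{Applications to quasi-linear (S)PDE}\label{s7}

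Let $\mathcal O\subset\R^d$ be a bounded domain. We impose Dirichlet boundary conditions.

\subsection{Porous medium and fast diffusion equations}
The generalized porous medium and fast diffusion operators of \cite[Section 7]{LRS21} satisfy (H1)--(H4) with $B=0$. Let $B$ be Lipschitz from $H$ to $L_{HS}$. Then (H2) remains valid after $C_1$ is increased by an arbitrarily small amount, and (H4) after $g$ is increased by a constant. For example, for $r\ge1$ and every kernel with (k), Theorem \ref{thm:mon} gives a unique solution of
\[
\partial_t^{*k}(X-x_0)=\Delta\big(|X|^{r-1}X\big)+\partial_t^{*k}\int_0^tB(X)\d W
\]
for every $x_0\in H=H^{-1}(\mathcal O)$. Here $V=L^{r+1}(\mathcal O)\cap H$.

\subsection{$p$-Laplace equations with gradient noise}
Let $p\ge2$, $V=W_0^{1,p}(\mathcal O)$ and $H=L^2(\mathcal O)$. Let $\sigma\in L^\infty(\mathcal O)$ and let $W$ be a real Brownian motion. Consider
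\[
\partial_t^{*k}(X-x_0)=\operatorname{div}\big(|\nabla X|^{p-2}\nabla X\big)+\partial_t^{*k_2}\int_0^t\sigma|\nabla X|^{p/2}\d W .
\]
The standard inequality
\[
\big(|y|^{p/2}-|z|^{p/2}\big)^2\le C_p\big(|y|^{p-2}y-|z|^{p-2}z\big)\cdot(y-z),\qquad y,z\in\R^d,
\]
gives (H2) with $C_1=0$ and some $\theta>0$. So for admissible $\kappa$ the equation is uniquely solvable for all $x_0\in L^2(\mathcal O)$, however large $\sigma$ is.

\subsection{Navier--Stokes equations in dimension two}
Let $d=2$. Let $H$ and $V$ be the closures of the smooth, compactly supported, divergence-free vector fields in $L^2$ and $H_0^1$. For $f\in L^\infty(V^*)$ define
\[
\<A(t,u),v\>=\int_{\mathcal O}\big(\nabla u:\nabla v+(u\cdot\nabla)u\cdot v\big)\d x-\<f(t),v\>.
\]
Ladyzhenskaya's inequality $\|u\|_{L^4}^2\le C|u|\,\|u\|_V$ gives
\begin{gather*}
\<A(t,u)-A(t,v),u-v\>\ge-C\|v\|_V^2|u-v|^2,\\
\|A(t,u)\|_{V^*}\le C(1+|u|)\|u\|_V+\|f(t)\|_{V^*}.
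\end{gather*}
So (H1), (H2$'$), (H3) and (H4$'$) hold with $\alpha=2$ and constant $g$.

By Theorem \ref{thm:loc}(i), for every Sonine kernel and every $x_0\in H$, the time-fractional Navier--Stokes equations have exactly one weak solution in $L^2(V)\cap L^\infty(H)$, and it is continuous in $H$. This includes the kernels of \cite{RKC26}, without the restriction to orders above $1/2$. By Theorem \ref{thm:loc}(ii), the same is true with Lipschitz multiplicative noise, both for Caputo orders with $\gamma<(1+\beta)/2$ and for the kernels of Example \ref{ex:mix} with $k_2=k$.

\end{document}
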